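\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\wm}{\mathcal W}
\newcommand{\dd}{\,dx}
\title{A short proof of the improved weighted second-order regularity of $p$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{\emph{Mathematics Subject Classification (2020):} 35J92, 35B65, 35J70, 42B25.}}

\begin{abstract}
Let $n\geq3$ and $m=(p-1)(n-2)/(n-1)$. For $p>2$, S.~Kim recently proved that there is an explicit $s<m$ such that $|Du|^{(s-2)/2}Du\in W^{1,2}_{\rm loc}$ for every $p$-harmonic function $u$. We give a short direct proof. The Jacobian matrix of a suitably rescaled gradient is a multiple of the identity, up to exactly those parts of the Hessian which the Bochner identity controls at $s=m$. Integration along a segment then leads to a pointwise bound for the whole Hessian by the maximal function of these parts, and the maximal theorem completes the proof. The argument works for all $p>1$ and gives a formula for the gain $m-s$.
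\par\medskip\noindent\textbf{Keywords.} $p$-Laplacian, weighted Hessian, critical set, maximal function.
\end{abstract}

\section{Introduction}

Let $n\geq3$ and $1<p<\infty$. A function $u\in W^{1,p}_{\rm loc}(\Omega)$ on an open set $\Omega\subset\R^n$ is $p$-harmonic if it is a weak solution of
\begin{equation*}
 \diver\bigl(|Du|^{p-2}Du\bigr)=0 .
\end{equation*}
We use the notation
\begin{equation*}
 P=p-1,\qquad a=\frac{P}{n-1},\qquad m=(n-2)a,\qquad Q=|Du|,\qquad \wm=\{Q>0\},
\end{equation*}
and we let $N_s=Q^{(s-2)/2}Du$ on $\wm$ and $N_s=0$ elsewhere.

For $p>2$, the regularity $N_s\in W^{1,2}_{\rm loc}$ in the range $s>m$ is due to Dong, Peng, Zhang and Zhou \cite{DPZZ}; see also Sarsa \cite{Sarsa}. At $s=2$ this range is the condition $p<3+2/(n-2)$ of Manfredi and Weitsman \cite{MW} for $u\in W^{2,2}_{\rm loc}$. Kim \cite[Theorem 1.1]{Kim} showed that the threshold $m$ can be lowered in every dimension $n\geq3$, and evaluated the gain in \cite[Section 5]{Kim}. For $n=3$, a later paper \cite{Kim2} reaches a power below one by a level-surface argument which builds on a manuscript of Jin. Our purpose is to give a simpler proof of the theorem of \cite{Kim}. Since the restriction $p>2$ plays no role in our argument, we omit it.

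\begin{theorem}[Weighted second-order estimate]\label{thm:main}
Let $n\geq3$ and $1<p<\infty$. There are $s_*=s_*(n,p)\in(0,m)$ and $C=C(n,p)$ with the following property. Every $p$-harmonic function $u$ in $\Omega$ has $N_{s_*}\in W^{1,2}_{\rm loc}(\Omega)$, and
\begin{equation}\label{eq:main}
 \int_{B_r\cap\wm}Q^{s_*-2}|D^2u|^2\dd+\int_{B_r}|DN_{s_*}|^2\dd
 \leq C\frac{|B_R|}{(R-r)^2}\bigl(\sup_{B_R}Q\bigr)^{s_*}
\end{equation}
for concentric balls $B_R\Subset\Omega$ and $B_r$, $r<R$. Moreover, whenever $B_{2r}\Subset\Omega$,
\begin{equation}\label{eq:moment}
 \int_{B_r}|DN_{s_*}|^2\dd\leq Cr^{-2}\int_{B_{2r}}Q^{s_*}\dd .
\end{equation}
\end{theorem}

We take from \cite{Kim} the notation and the general plan. At $s=m$, the Bochner identity controls every component of the Hessian but one. One has to bound the missing component by the others, using balls on which $Q$ has a definite contrast, and then absorb it for $s$ slightly below $m$. In \cite{Kim} this bound comes from real analyticity, an analysis of normal lines, a compactness argument, and a covering with two families of radii and a weighted overlap estimate. The explicit gain requires in addition estimates for fourth derivatives, a Riccati inequality and a second covering.

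Two observations replace these steps. First, the field $V=Q^{-a-1}Du$ satisfies $DV=(\text{scalar})\,I$ up to the controlled components. Its part perpendicular to a straight line is therefore almost constant along that line, which gives a decay lemma for $Q$ (Lemma~\ref{lem:decay}). Second, iterating this lemma at a single point bounds the Hessian there by a maximal function (Proposition~\ref{prop:max}). The Hardy--Littlewood theorem then does the work of the covering.

Several ingredients have well-known relatives. The decomposition of the Hessian, and the rigidity which occurs when the controlled components vanish, appear in \cite[Section 4]{FMP}. Integrating one component of a field along a line is the usual slicing device for symmetric gradients \cite{ACD}. Our iteration has the form of the degenerate/nondegenerate alternative of the $C^{1,\alpha}$ theory \cite{DiB,Evans}, and its combination with maximal functions is in the spirit of \cite{BCDKS,Caffarelli}.

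Sections~\ref{sec:prelim} and \ref{sec:proof} contain the complete proof of Theorem~\ref{thm:main}. They use no result of \cite{Kim}, and they give the formula \eqref{eq:sigma} for $m-s_*$ in terms of the constants in the classical interior estimates. Section~\ref{sec:explicit}, which is not needed for the theorem, computes those classical constants for $p\geq2$. The exponent is then a finite expression in $n$ and $p$, as in \cite{Kim}.

\section{Preliminaries and geometric estimates}\label{sec:prelim}

\subsection{Classical estimates and notation}

A $p$-harmonic function is $C^1$, and it is smooth on $\wm$. By \cite{DiB,Lewis,Tolksdorf}, there are $\alpha\in(0,1)$ and $A_1\geq1$, depending only on $n,p$, such that every $p$-harmonic function in $B_1$ with $Q\leq1$ satisfies
\begin{equation}\label{eq:holder}
 |Du(x)-Du(y)|\leq A_1|x-y|^\alpha\qquad(x,y\in B_{1/2}).
\end{equation}
If also $Q(0)>0$, then for some $A_2=A_2(n,p)\geq1$,
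\begin{equation}\label{eq:schauder}
 |D^2u(0)|\leq A_2\,Q(0)^{1-1/\alpha}.
\end{equation}
Indeed, put $\rho=(Q(0)/2A_1)^{1/\alpha}$ and $v(x)=(u(\rho x)-u(0))/(\rho Q(0))$. On $B_1$ we have $\frac12\leq|Dv|\leq\frac32$ and $[Dv]_\alpha\leq\frac12$. So $v$ solves the uniformly elliptic equation $\Delta v+(p-2)|Dv|^{-2}v_iv_jv_{ij}=0$, whose coefficients are bounded in $C^\alpha$. The interior Schauder estimate \cite[Theorem 6.2]{GT} gives $|D^2v(0)|\leq C(n,p)$, which is \eqref{eq:schauder}.

Tensors carry their Euclidean norms. On $\wm$ let $e=Du/Q$. In the splitting $\R e\oplus e^\perp$ write
\begin{equation*}
 \frac{D^2u}{Q}=\begin{pmatrix}h&g^T\\ g&S\end{pmatrix},
 \qquad\text{so that}\qquad
 \frac{DQ}{Q}=he+g,\qquad De=\begin{pmatrix}0&0\\ g&S\end{pmatrix}.
\end{equation*}
The equation $\diver(Q^Pe)=0$ says that $\diver e=\tr S=-Ph$. Hence $S=S_0-ahI_{e^\perp}$ with $S_0$ trace-free. We set
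\begin{equation*}
 \Gamma=\bigl(|g|^2+|S_0|^2\bigr)^{1/2},\qquad V=Q^{-a}e .
\end{equation*}
The power in $V$ is chosen so that $h$ enters $DV$ only through a multiple of the identity:
\begin{equation*}
 DV=Q^{-a}\bigl(De-a\,e\otimes(he+g)\bigr)
 =Q^{-a}\left[-ahI+\begin{pmatrix}0&-ag^T\\ g&S_0\end{pmatrix}\right].
\end{equation*}
The last matrix has norm at most $(1+a)\Gamma\leq p\Gamma$. Thus, if a segment $[z,w]$ lies in $\wm$ and $\Pi$ is the orthogonal projection onto $(w-z)^\perp$, then
\begin{equation}\label{eq:line}
 |\Pi V(z)-\Pi V(w)|\leq p\int_{[z,w]}Q^{-a}\,\Gamma\,d\mathcal H^1 .
\end{equation}

\subsection{Decay of the gradient}

Fix the following positive constants, which depend only on $n,p$:
\begin{equation}\label{eq:constants}
\begin{gathered}
 t=\frac m4,\qquad \theta=8^{-1/t},\qquad
 \delta=\Bigl(\frac{\theta}{2A_1}\Bigr)^{1/\alpha},\qquad
 \lambda=\frac{\theta\,\delta^{1/a}}{9},\\
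 \tau=\Bigl(\frac{\lambda\delta}{A_1}\Bigr)^{1/\alpha},\qquad
 \gamma=\frac{\delta\,\tau^n}{3^a p},\qquad
 K=\frac{A_2}{\gamma\,\lambda^{t+1/\alpha}} .
\end{gathered}
\end{equation}
Note that $\theta,\gamma<1<K$, $\tau<\delta<1$ and $\lambda<\theta/9$.

\begin{lemma}[Decay]\label{lem:decay}
Let $u$ be $p$-harmonic in $B_1$ with $Q\leq1$. If
\begin{equation*}
 Q(0)\leq\lambda\qquad\text{and}\qquad\fint_{B_1}\Gamma\,\mathbf 1_{\{Q>\lambda\}}\dd\leq\gamma,
\end{equation*}
then $Q\leq\theta$ in $B_{1/8}$.
\end{lemma}

\begin{proof}
Suppose that $Q(y)>\theta$ at some $y\in B_{1/8}$. Let $z$ be a point of $\{Q\leq2\lambda\}$ nearest to $y$. Then $|z-y|\leq|y|<1/8$, $Q(z)=2\lambda$, and $Q\geq2\lambda$ on the closed ball centered at $y$ with radius $|z-y|$. By \eqref{eq:holder}, this radius exceeds $\delta$.

Choose $w$ with $|w-y|=\delta$ at distance at least $\delta$ from the line $z+\R e(z)$. Then $Q(w)\geq\theta/2$ by \eqref{eq:holder}. The segment $[z,w]$ lies in $B_{1/4}\cap\{Q\geq2\lambda\}$ and has length at most $1/4$. With $\Pi$ as in \eqref{eq:line}, we have $|\Pi e(z)|\geq\delta/|w-z|\geq4\delta$, that is, $|\Pi Du(z)|\geq8\lambda\delta$.

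Now translate the segment by $\xi\in B_\tau$. It stays in $B_{1/2}$, and $Du$ changes by less than $\lambda\delta$ at each of its points. Therefore $Q>\lambda$ on $[z+\xi,w+\xi]$, and
\begin{equation*}
 Q(z+\xi)\leq3\lambda,\qquad|\Pi Du(z+\xi)|\geq6\lambda\delta,\qquad Q(w+\xi)\geq\theta/3 .
\end{equation*}
It follows that
\begin{equation*}
 |\Pi V(z+\xi)|\geq2\delta(3\lambda)^{-a},\qquad
 |V(w+\xi)|\leq(\theta/3)^{-a}=\delta(3\lambda)^{-a}.
\end{equation*}
Hence \eqref{eq:line} gives $\int_{[z+\xi,w+\xi]}\Gamma\,d\mathcal H^1\geq\delta/(3^ap)$. Integrating over $\xi\in B_\tau$ and using Fubini's theorem, we obtain
\begin{equation*}
 \gamma\,|B_1|=\frac{\delta\,|B_\tau|}{3^ap}\leq\frac14\int_{B_1}\Gamma\,\mathbf 1_{\{Q>\lambda\}}\dd ,
\end{equation*}
contrary to the hypothesis.
\end{proof}

\subsection{A pointwise maximal inequality}

\begin{proposition}[Pointwise Hessian bound]\label{prop:max}
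Let $u$ be $p$-harmonic in $\Omega$, let $x\in\wm$ and let $B_d(x)\Subset\Omega$. Then
\begin{equation}\label{eq:max}
 Q(x)^{t-1}|D^2u(x)|\leq K\left(\sup_{0<r\leq d}\fint_{B_r(x)}Q^t\,\Gamma\,\mathbf 1_{\{Q>Q(x)\}}\,dy
 +\frac1d\sup_{B_d(x)}Q^t\right).
\end{equation}
\end{proposition}

\begin{proof}
Define $\Lambda\in(0,\infty)$ so that $\gamma\lambda^t\Lambda$ is the expression in parentheses. Put $r_k=8^{-k}d$ and $M_k=(\Lambda r_k)^{1/t}$, so that $M_{k+1}=\theta M_k$. The bound
\begin{equation}\label{eq:induction}
 Q\leq M_k\quad\text{in }B_{r_k}(x)
\end{equation}
holds for $k=0$. Suppose that it holds for some $k$ and that $Q(x)\leq\lambda M_k$. Passing to $u_k(y)=u(x+r_ky)/(r_kM_k)$ divides $Q$ by $M_k$ and multiplies $\Gamma$ and $|D^2u|/Q$ by $r_k$. Since
\begin{equation*}
 r_k\fint_{B_{r_k}(x)}\Gamma\,\mathbf 1_{\{Q>\lambda M_k\}}\,dy
 \leq\frac{r_k}{(\lambda M_k)^t}\,\gamma\lambda^t\Lambda=\gamma,
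\end{equation*}
Lemma~\ref{lem:decay} applies to $u_k$ and yields \eqref{eq:induction} for $k+1$.

As $M_k\to0$, there is a first $k$ with $Q(x)>\lambda M_k$, and \eqref{eq:induction} holds for this $k$. Applying \eqref{eq:schauder} to $u_k$ gives $r_k|D^2u(x)|/Q(x)\leq A_2\lambda^{-1/\alpha}$. Finally $Q(x)^t\leq M_k^t=\Lambda r_k$, so the left side of \eqref{eq:max} is at most $A_2\lambda^{-1/\alpha}\Lambda=K\gamma\lambda^t\Lambda$.
\end{proof}

\section{Proof of the weighted second-order estimate}\label{sec:proof}

We use the Bochner identity in the form of \cite[Lemma 3.1]{Kim} and include a brief derivation.

\begin{lemma}[Bochner identity]\label{lem:bochner}
Let $X=g+Phe$. On $\wm$, for every $s$,
\begin{equation}\label{eq:bochner}
 \diver(Q^sX)=Q^s\bigl(|S_0|^2+s|g|^2-P(m-s)h^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $X=(De)e-(\diver e)e$. The second derivatives of $e$ cancel in its divergence, so
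\begin{equation*}
 \diver X=\tr\bigl((De)^2\bigr)-(\diver e)^2=|S|^2-P^2h^2=|S_0|^2-Pmh^2 .
\end{equation*}
It remains to add $X\cdot DQ^s=sQ^s(|g|^2+Ph^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu=\min\{1,m/2\}$ and
\begin{equation}\label{eq:sigma}
 \sigma=\frac{\mu}{16\cdot25^n\,pK^2},\qquad s=s_*=m-\sigma .
\end{equation}
Then $m/2\leq s<m$, and in particular $s/2\geq t$. Center $B_R$ at the origin, fix $\varepsilon>0$, and set
\begin{equation*}
 M=\sup_{B_R}Q,\qquad Z=(M^s|B_R|)^{1/2},\qquad \eta=(R-|x|)_+,\qquad\chi=(1-\varepsilon/Q)_+ ,
\end{equation*}
with $\chi=0$ off $\wm$. The functions
\begin{equation*}
 F=\eta\chi\,Q^{s/2-1}|D^2u|,\qquad G=\eta\chi\,Q^{s/2}\,\Gamma ,
\end{equation*}
extended by zero, have compact support in $\wm$ and are therefore bounded. Below, $\|\cdot\|$ is the norm of $L^2(\R^n)$.

\emph{Step 1: $G$ controls $F$.} For $x\in B_R\cap\wm$, apply \eqref{eq:max} with $d=\eta(x)/2$ and multiply by the value of $\eta\chi Q^{s/2-t}$ at $x$. On $B_d(x)$ we have $\eta(x)\leq2\eta$. Moreover, $\chi Q^{s/2-t}$ is a nondecreasing function of $Q$, and the averages in \eqref{eq:max} involve only points where $Q>Q(x)$. Hence
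\begin{equation*}
 F\leq2K\bigl(\mathcal MG+M^{s/2}\bigr)\quad\text{in }B_R,
\end{equation*}
where $\mathcal M$ is the centered Hardy--Littlewood maximal operator. The maximal theorem \cite[Chapter I, \S1]{Stein} gives $\|\mathcal MG\|\leq5^n\|G\|$, so
\begin{equation}\label{eq:FG}
 \|F\|^2\leq8\cdot25^nK^2\bigl(\|G\|^2+Z^2\bigr).
\end{equation}

\emph{Step 2: absorption.} Test \eqref{eq:bochner} with $\eta^2\chi^2$. The term containing $D\chi$ has a favorable sign, because $X\cdot DQ=Q(|g|^2+Ph^2)\geq0$. Since $|D\eta|\leq1$ and both $|X|$ and $p|h|$ are at most $p|D^2u|/Q$, we find
\begin{equation*}
 \mu\|G\|^2\leq p\sigma\|F\|^2+2p\|F\|Z .
\end{equation*}
Together with \eqref{eq:FG} and \eqref{eq:sigma}, this gives $\|F\|^2\leq\frac12\|F\|^2+C\|F\|Z+CZ^2$, and so $\|F\|\leq CZ$. As $\eta\geq R-r$ on $B_r$, letting $\varepsilon\downarrow0$ bounds the first integral in \eqref{eq:main}.

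The fields $\chi N_s$ are locally Lipschitz in $\Omega$, converge locally uniformly to $N_s$, and satisfy $|D(\chi N_s)|\leq CQ^{s/2-1}|D^2u|\mathbf 1_{\wm}$. Their derivatives are thus bounded in $L^2(B_r)$, and weak lower semicontinuity shows that $N_s\in W^{1,2}(B_r)$, with the remaining bound in \eqref{eq:main}.

\emph{Step 3: proof of \eqref{eq:moment}.} We may assume $Q\not\equiv0$ in $B_{2r}$. Let $x_0$ maximize $(2r-|x|)^nQ^s$ over $\overline B_{2r}$, and put $d=(2r-|x_0|)/2$. Then $Q^s\leq2^nQ(x_0)^s$ on $B_d(x_0)$. By \eqref{eq:holder} and scaling, $Q\geq Q(x_0)/2$ on $B_{cd}(x_0)$ for some $c=c(n,p)\in(0,1)$. Consequently
\begin{equation*}
 (r/2)^n\sup_{B_{3r/2}}Q^s\leq(2d)^nQ(x_0)^s\leq C\int_{B_{2r}}Q^s\dd ,
\end{equation*}
and \eqref{eq:moment} follows from \eqref{eq:main} with $R=3r/2$.
\end{proof}

\section{Explicit values of the classical constants}\label{sec:explicit}

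The only unevaluated quantities in \eqref{eq:constants} and \eqref{eq:sigma} are $\alpha$, $A_1$ and $A_2$. We compute them by keeping track of constants in the methods of De Giorgi and Bernstein. No novelty is claimed for this section; its De Giorgi part runs parallel to \cite[Lemma 5.1]{Kim}.

\begin{proposition}\label{prop:explicit}
For $p\geq2$ put
\begin{equation*}
 E=2^pP,\qquad\beta=(30p)^{-4},\qquad\nu=(2^{2n+3}E/\beta)^{-n},\qquad J=\lceil\nu^{-6}\rceil .
\end{equation*}
Then \eqref{eq:holder} and \eqref{eq:schauder} hold with $\alpha=2^{-J-2}\beta$, $A_1=4$ and $A_2=4n$.
\end{proposition}

\begin{proof}
Let $u$ be $p$-harmonic in $B_4$ with $Q\leq1$. In Steps 1--3 we show that
\begin{equation}\label{eq:alternative}
 \text{either}\quad Q\leq4^{-\alpha}\ \text{ in }B_1,\qquad\text{or}\quad Q(0)>0\ \text{ and }\ |D^2u(0)|\leq nQ(0).
\end{equation}

\emph{Step 1: De Giorgi's lemma.} For a unit vector $\omega$, let $v=1-\omega\cdot Du\in[0,2]$. On $\wm$ we have $\diver(Q^{p-2}\mathbb E\,Dv)=0$, where $\mathbb E=I+(p-2)e\otimes e$. The coefficient matrix is at most $PI$, and it is at least $2^{2-p}I$ where $v\leq1/2$. Test with $\eta^2\chi(v-k)_\pm$, where $\chi$ is as in Section~\ref{sec:proof} and $\eta$ is now any Lipschitz cutoff in $B_4$. The term containing $D\chi$ is bounded by
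\begin{equation*}
 C\int_{\wm\cap\supp\eta}\min\{1,\varepsilon/Q\}\,Q^{P-2}|D^2u|^2\dd .
\end{equation*}
This tends to zero with $\varepsilon$ by the qualitative form of Theorem~\ref{thm:main}, since $P>m$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:energy}
 \int_{\{(v-k)_\pm>0,\ v<1/2\}}\eta^2|Dv|^2\dd\leq E\int(v-k)_\pm^2|D\eta|^2\dd .
\end{equation}

Let $\phi$ be either $v/\beta-1$ or $2-2v/l$, where $0<l\leq\beta$. We claim that
\begin{equation}\label{eq:DG}
 |\{\phi>0\}\cap B_2|\leq\nu\quad\Longrightarrow\quad\phi\leq1\ \text{ in }B_1 .
\end{equation}
In both cases \eqref{eq:energy} implies $\int_{\{k<\phi<1\}}\eta^2|D\phi|^2\leq(E/\beta)^2\int_{\{\phi>k\}}|D\eta|^2$ for $0\leq k<1$. Put $k_j=1-2^{-j}$, $r_j=1+2^{-j}$ and $Y_j=|\{\phi>k_j\}\cap B_{r_j}|$. Let $\eta_j$ be the radial cutoff of slope $2^{j+1}$ between $B_{r_{j+1}}$ and $B_{r_j}$, and let $f_j=\eta_j\min\{(\phi-k_j)_+,2^{-j-1}\}$. The Sobolev inequality $\|f_j\|_{n/(n-1)}\leq\|Df_j\|_1$ gives
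\begin{equation*}
 2^{-j-1}Y_{j+1}\leq\int f_j\dd\leq Y_j^{1/n}\int|Df_j|\dd\leq2^{j+2}(E/\beta)\,Y_j^{1+1/n}.
\end{equation*}
If $Y_0\leq\nu$, then $Y_j\leq4^{-nj}\nu$ by induction, which proves \eqref{eq:DG}.

\emph{Step 2: the degenerate case.} Suppose that $|\{v>\beta\}\cap B_2|>\nu$ for every $\omega$. Fix $\omega$ and let $f=\min\{J,(\log_2(\beta/v))_+\}$. Apply \eqref{eq:energy} to $(v-k)_-$, with a cutoff of slope one between $B_2$ and $B_3$. Each of the $J$ layers $\{k/2<v<k\}$, $k=\beta,\beta/2,\dots,2^{1-J}\beta$, then contributes at most $9E|B_3|$ to $\int_{B_2}|Df|^2$. Hence $\int_{B_2}|Df|\leq3\cdot6^n\sqrt{EJ}$. Since $f$ vanishes on a subset of $B_2$ of measure greater than $\nu$, Poincar\'e's inequality (integrate \cite[Lemma 7.16]{GT}) yields
\begin{equation*}
 J\,|\{v<2^{-J}\beta\}\cap B_2|\leq\int_{B_2}f\dd\leq\frac{2\cdot8^n}{\nu}\int_{B_2}|Df|\dd\leq\nu^{-2}\sqrt J\leq J\nu .
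\end{equation*}
By \eqref{eq:DG} with $l=2^{-J}\beta$, we have $v\geq2\alpha$ in $B_1$. As $\omega$ is arbitrary, $Q\leq1-2\alpha\leq4^{-\alpha}$ there.

\emph{Step 3: the nondegenerate case.} Otherwise \eqref{eq:DG} gives $v\leq2\beta$ in $B_1$ for some $\omega$. Then $\psi=|Du-\omega|^2\leq2v\leq4\beta$ and $Q\geq1/2$ on $\overline B_1$. Write $H=D^2u$, $T=D^3u$ and $\mathcal L=\mathbb E_{ij}\partial_{ij}$. From $|De|\leq|H|/Q$ and $|D^2e|\leq|T|/Q+3|H|^2/Q^2$ we get $|D\mathbb E|\leq4p|H|$ and $|D^2\mathbb E|\leq4p|T|+32p|H|^2$. Differentiating $\mathcal Lu=0$ once and twice gives
\begin{equation*}
 |\mathcal L\,Du|\leq4p|H|^2,\qquad|\mathcal LH|\leq12p|H||T|+32p|H|^3 .
\end{equation*}
Hence $\mathcal L\psi\geq|H|^2$ and $\mathcal L|H|^2\geq|T|^2-200p^2|H|^4$. With $b=(40p)^{-2}\geq\psi$, the function $\Phi=(b+\psi)|H|^2$ thus satisfies
\begin{equation*}
 \mathcal L\Phi\geq b|T|^2+\tfrac34|H|^4-16p\sqrt\beta\,|H|^2|T|\geq\tfrac12|H|^4\geq\frac{\Phi^2}{8b^2}.
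\end{equation*}
Let $\zeta=1-|x|^2$. At a positive maximum of $\zeta^2\Phi$ in $B_1$,
\begin{equation*}
 \zeta^2\mathcal L\Phi\leq(6\,\mathbb ED\zeta\cdot D\zeta-2\zeta\mathcal L\zeta)\,\Phi\leq12np\,\Phi .
\end{equation*}
Therefore $b|H(0)|^2\leq\max\zeta^2\Phi\leq96npb^2$, and $|H(0)|\leq n/2\leq nQ(0)$. This proves \eqref{eq:alternative}.

\emph{Step 4: iteration.} Now let $u$ be $p$-harmonic in $B_1$ with $Q\leq1$ and $Q(0)>0$. Apply \eqref{eq:alternative}, rescaled, on the balls of radii $4^{-k}$, $k\geq0$, until the second case occurs. At that stage $Q(0)\leq4^{-k\alpha}$ and $|D^2u(0)|\leq4^{k+1}nQ(0)$, which gives \eqref{eq:schauder} with $A_2=4n$. Using this on balls of radius $1/2$, we see that the continuous field $N_{2/\alpha}=Q^{1/\alpha}e$ is Lipschitz on $B_{1/2}$ with constant $8n/\alpha$. We recover $Du$ from this field by the map $\xi\mapsto|\xi|^{\alpha-1}\xi$, which is $\alpha$-H\"older with constant $2$. Since $(8n/\alpha)^\alpha\leq2$, we obtain \eqref{eq:holder} with $A_1=4$.
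\end{proof}

\section*{Further remarks}

With the values in Proposition~\ref{prop:explicit}, the gain \eqref{eq:sigma} is bounded below for $p$ in compact subsets of $[2,\infty)$. Since $m=2$ at $p=3+2/(n-2)$, we recover Kim's conclusion that $u\in W^{2,2}_{\rm loc}$ for $p$ slightly above this value. As in \cite{Kim}, the gain is very small, and no optimality is claimed.

The covering inequality of \cite[Lemma 2.2]{Kim} has only $g$ on its right side, whereas \eqref{eq:FG} involves both $g$ and $S_0$. Allowing $S_0$ costs nothing, because \eqref{eq:bochner} controls it as well, and it is what makes the linear estimate \eqref{eq:line} available. We have not treated the companion result for bounded right-hand sides, \cite[Theorem 1.2]{Kim}, where the pointwise bound \eqref{eq:schauder} is no longer at one's disposal.

\end{document}
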